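\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\LARGE Baire's question on the equation $f'_x+f'_y=0$:\\[2mm] a proof by nested squares}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm

A short proof is given of the theorem of Maslyuchenko and Mykhaylyuk
that every separately differentiable solution
$f:\mathbb R^2\to\mathbb R$ of the equation $f'_x+f'_y=0$ has the
form $f(x,y)=\varphi(x-y)$. The proof rests on order and compactness,
and the joint continuity of $f$ plays no part in it. It also shows
that the inequality $f'_x+f'_y\geq 0$ makes $f$ nondecreasing on
every line $y=x+c$.

\vskip 0.5cm

{\bf 1. Introduction.}

\vspace{0.5cm}

A function $f:\mathbb R^2\to\mathbb R$ is called {\it separately
continuous} ({\it separately differentiable}) if all the functions
$f(x,\cdot)$ and $f(\cdot,y)$ are continuous (differentiable).
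Separate differentiability is exactly what is needed to write down
the equation
$$
\frac{\partial f}{\partial x}+\frac{\partial f}{\partial y}=0.
\eqno(1)
$$
It implies neither joint continuity nor the chain rule, so the usual
change of variables is not available.

R.~Baire [1] showed that the jointly continuous solutions of (1)
depend only on $x-y$, and asked whether continuity can be dropped.

\medskip

{\bf Question 1.1 (R.~Baire, [1, p.~118]).} {\it Is every separately
differentiable solution $f:\mathbb R^2\to\mathbb R$ of (1) of the
form $f(x,y)=\varphi(x-y)$ with $\varphi$ differentiable?}

\medskip

Chernoff and Royden [2] gave a simple proof for continuous $f$ and
posed the same question. The affirmative answer is due to
Maslyuchenko and Mykhaylyuk [3, Theorem 4.3]. Their proof, the only
earlier one known to us, has four stages. It begins with a uniform
approximation of difference quotients on a portion of any given set.
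A constancy criterion for so-called pointwise changeable functions
then settles the continuous case. Next, the restriction of $f$ to any
set is shown to have a nowhere dense set of discontinuities. Finally,
a continuation argument along strips excludes discontinuities
altogether. Banakh and Mykhaylyuk [4] extended this technique to the
equation $f''_{xx}=f''_{yy}$.

Here these stages are replaced by one geometric lemma, proved in
Section~2. If a function drops along the diagonal of a square, then it
also drops along the diagonal of a subsquare containing no point at
which it increases in both variables on a prescribed scale. In
Section~3 repeated use of the lemma gives a nested sequence of squares
with no common point, and the theorem follows. No estimates of
difference quotients are required, and the continuous case is neither
assumed nor treated separately.

Several ingredients are old. The proof of Lemma 2.1 is an order
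version of the argument for the semicontinuity of Baire's auxiliary
function (see [1] and [3, Theorem 2.1]). Comparing two points through
a corner of the rectangle they span is also done in [3]. Bisection
and the addition of $\varepsilon x$ come from the classical proofs of
the monotonicity theorem in one variable, and avoiding countably many
closed sets one after another is the usual proof of the Baire category
theorem. What we believe to be new is Lemma 2.2 and the reduction of
Question~1.1 to it. None of the cited results is used below.

\vspace{0.5cm}

{\bf 2. Points of increase and bad squares.}

\vspace{0.5cm}

In this section $u:\mathbb R^2\to\mathbb R$ is a separately
continuous function and $\delta>0$.

Denote by $A(u,\delta)$ the set of all points $(x,y)$ such that
$$
u(x-h,y)\leq u(x,y)\leq u(x+h,y)
\quad\mbox{and}\quad
u(x,y-h)\leq u(x,y)\leq u(x,y+h)
$$
whenever $0\leq h<\delta$.

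\medskip

{\bf Lemma 2.1.} {\it The set $A(u,\delta)$ is closed.}

\medskip

P r o o f . Let points $(x_n,y_n)\in A(u,\delta)$ converge to
$(x,y)$, and let $x-\delta<s<x<t<x+\delta$. For large $n$ we have
$u(s,y_n)\leq u(x_n,y_n)\leq u(t,y_n)$. Hence $u(s,y)\leq u(t,y)$ by
continuity in the second variable. Letting $t\to x$ gives
$u(s,y)\leq u(x,y)$, and letting $s\to x$ gives $u(x,y)\leq u(t,y)$.
The other pair of inequalities follows by exchanging the
variables.\hfill$\diamondsuit$

\medskip

For points $a=(a_1,a_2)$ and $b=(b_1,b_2)$ with $a_1\leq b_1$ and
$a_2\leq b_2$ we write $[a;b]$ for the closed rectangle
$[a_1;b_1]\times[a_2;b_2]$. If it is a square, its {\it diagonal} is
the segment from $a$ to $b$. A square $[a;b]$ is called {\it bad} for
$u$ if $u(a)>u(b)$.

If $p$ lies on the diagonal of a bad square $[a;b]$, then $[a;p]$ or
$[p;b]$ is bad. Thus repeated bisection of the diagonal gives
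arbitrarily small bad squares along it. Since a compact set has
positive distance from a closed set disjoint from it, we obtain:

\smallskip

$(*)$ {\it if the diagonal of a bad square $Q$ misses a closed set
$F$, then $Q$ contains a bad square which misses $F$.}

\medskip

{\bf Lemma 2.2.} {\it Every bad square for $u$ contains a bad square
for $u$ which misses $A=A(u,\delta)$.}

\medskip

P r o o f . After bisection we may assume that the given square
$[a;b]$ has side less than $\delta$. By Lemma 2.1 and $(*)$, it
suffices to find in it a bad square whose diagonal misses $A$.

If $[a;b]$ itself is not such a square, take a point $p\in A$ on its
diagonal. Then $[a;p]$ or $[p;b]$ is bad. Replacing $u(z)$ by
$-u(-z)$ reflects $A$ and all bad squares in the origin and
interchanges these two cases. So we may assume that $u(p)<u(a)$.

Let $q$ be a point of the nonempty compact set $A\cap[a;p]$ with the
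least sum of coordinates. Then $q$ is the only point of $A$ in the
rectangle $R=[a;q]$. Since both $q=(q_1,q_2)$ and $p=(p_1,p_2)$ belong
to $A$,
$$
u(q)\leq u(p_1,q_2)\leq u(p)<u(a).
$$
Also, $q\in A$ implies that $u\leq u(q)$ on the top and right sides
of $R$. In particular, $a$ lies on neither of these sides, so $R$ is
nondegenerate.

By continuity in the first variable, $u(a')>u(q)$ for all points $a'$
of the bottom side of $R$ which are close enough to $a$. Choose such
an $a'$ so that the ray from $a'$ in the direction $(1,1)$ misses $q$;
this excludes at most one point. The ray leaves $R$ at a point $b'$ of
the top or right side, and therefore
$$
u(b')\leq u(q)<u(a').
$$
Thus $[a';b']\subseteq R$ is a bad square. Its diagonal lies in
$R\setminus\{q\}$ and so misses~$A$.\hfill$\diamondsuit$

\vspace{0.5cm}

{\bf 3. The inequality $f'_x+f'_y\geq 0$ and equation (1).}

\vspace{0.5cm}

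We deduce the answer to Question 1.1 from a one-sided statement.

\medskip

{\bf Theorem 3.1.} {\it If $f:\mathbb R^2\to\mathbb R$ is separately
differentiable and $f'_x+f'_y\geq 0$ everywhere, then
$f(x,y)\leq f(x+t,y+t)$ for all $x,y\in\mathbb R$ and $t>0$.}

\medskip

P r o o f . Suppose, on the contrary, that some square $Q_0$ is bad
for $f$. Fix $\varepsilon>0$ so small that $Q_0$ is also bad for
$u(x,y)=f(x,y)+\varepsilon x$. The functions
$$
u_r(x,y)=u(x,y)-r(x-y),\qquad r\in\mathbb Q,
$$
are separately continuous. They all have the same bad squares as $u$,
because $x-y$ is constant on every diagonal.

For each point $p$ we have $u'_x(p)+u'_y(p)>0$, so there is a rational
$r$ with $-u'_y(p)<r<u'_x(p)$. Both partial derivatives of $u_r$ at
$p$ are then positive, and hence $p\in A(u_r,\frac1m)$ for some
$m\in\mathbb N$. Thus the countably many sets $A(u_r,\frac1m)$ cover
the plane. Enumerate them as $A_1,A_2,\dots$

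Applying Lemma 2.2 successively, we obtain bad squares
$Q_0\supseteq Q_1\supseteq Q_2\supseteq\dots$ with
$Q_n\cap A_n=\varnothing$ for every $n\geq1$. By compactness they have
a common point. This point belongs to no $A_n$, a
contradiction.\hfill$\diamondsuit$

\medskip

{\bf Theorem 3.2 (Maslyuchenko and Mykhaylyuk [3]).} {\it A
separately differentiable function $f:\mathbb R^2\to\mathbb R$
satisfies (1) everywhere if and only if $f(x,y)=\varphi(x-y)$ for some
differentiable function $\varphi:\mathbb R\to\mathbb R$.}

\medskip

P r o o f . If $f$ satisfies (1), then Theorem 3.1, applied to $f$ and
to $-f$, shows that $f$ is constant on every line $y=x+c$. Hence
$f(x,y)=\varphi(x-y)$ with the differentiable function
$\varphi(s)=f(s,0)$. Conversely, for such an $f$ we have
$f'_x(x,y)=\varphi'(x-y)=-f'_y(x,y)$.\hfill$\diamondsuit$

\medskip

R e m a r k s . The passage to a parallel diagonal in Lemma 2.2 cannot
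be avoided. Take $f(x,y)=\frac{2xy}{x^2+y^2}$ with $f(0,0)=0$. This
function is separately differentiable and satisfies (1) at every point
of the line $y=x$, but it is not constant on that line.

Theorem 3.1 remains true if $f$ is only separately continuous and the
partial derivatives exist and satisfy $f'_x+f'_y\geq0$ outside a
countable set $S$. Indeed, if $[a;b]$ is a bad square, then so is
$[a+(h,0);\,b-(0,h)]$ for all small $h>0$, and these squares have
pairwise disjoint diagonals. By $(*)$, every bad square therefore
contains a bad square missing any prescribed point. It remains to add
the one-point subsets of $S$ to the list $A_1,A_2,\dots$

\vspace{0.5cm}

\begin{center}
{\LARGE References}
\end{center}

\begin{enumerate}

\item {\it R.~Baire,} Sur les fonctions de variables r\'eelles. --
Ann. Mat. Pura Appl. (3) {\bf 3} (1899), 1--123.

\item {\it P.~R.~Chernoff, H.~Royden,} The equation
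$\partial f/\partial x=\partial f/\partial y$. -- Amer. Math. Monthly
{\bf 82}, no.~5 (1975), 530--531.

\item {\it V.~K.~Maslyuchenko, V.~V.~Mykhaylyuk,} Solving of partial
differential equations under minimal conditions. -- Zh. Mat. Fiz.
Anal. Geom. {\bf 4}, no.~2 (2008), 252--266; arXiv:1512.07759.

\item {\it T.~Banakh, V.~Mykhaylyuk,} Separately twice differentiable
functions and the equation of string oscillation. -- arXiv:1104.5211.

\end{enumerate}

\end{document}
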